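\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{CL}{Closing problem}
\newtheorem*{theoremA}{Theorem \ref{thm:A}}
\newtheorem*{theoremB}{Theorem \ref{thm:B}}
\newtheorem*{theoremC}{Theorem \ref{thm:C}}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A short proof of Lloyd's Closing Lemma]
{A short proof of Lloyd's Closing Lemma\\ for vector fields on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lloyd's $C^r$ Closing Lemma for vector fields on the torus whose singularities are hyperbolic and whose saddles have zero divergence. The proof works for every irrational rotation number and every $r\geq 2$.

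The distortion of the return map is bounded by one application of Stokes' theorem. No normal form at the saddles and no classification of the phase portrait is needed.
\end{abstract}

\maketitle

\section{Introduction}

A point is \emph{non-trivially recurrent} for a flow if it is neither singular nor periodic and its forward or backward orbit accumulates on it. The following question belongs to Smale's list \cite{Smale}; see \cite{AZ} for a survey.

\begin{CL}
Can a $C^r$ vector field on a compact manifold, with a non-trivially recurrent point $p$, be $C^r$ approximated by vector fields for which $p$ is periodic?
\end{CL}

Pugh \cite{Pugh} showed that it can when $r=1$. For larger $r$, Gutierrez \cite{G86} gave a positive answer on the torus $\T$ for rotation numbers of unbounded type, and Gutierrez and Pires \cite{GP} gave one on surfaces under a contraction hypothesis. In general neither local perturbations \cite{G87} nor twists along a transverse loop \cite{Carroll} suffice.

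Call $X\in\mathfrak{X}^r(\T)$ \emph{admissible} if its singularities are hyperbolic, hence finite in number, and $\dv X$ vanishes at each saddle. Lloyd \cite{L08} closed the recurrent orbits of admissible fields of bounded type by twisting, for $r\geq4$. The journal version \cite{L09}, of which we have consulted only the abstract, states the result for $r\geq 4$ without the arithmetic hypothesis. We keep Lloyd's three-step plan and replace the argument for each step.

Section \ref{wandering} treats maps of the circle.

\begin{theoremA}
Let $P:D\to S^1$ be a partial diffeomorphism of the circle with irrational rotation number and $\var_D\log P'<\infty$.

\noindent Then $P$ cannot have both a forward and a backward wandering interval.
\end{theoremA}

In \cite{L08} this rests on the choice of a shortest iterate and on an overlap estimate that depends on the partial quotients. We use Denjoy's classical argument \cite{Denjoy}, applied to two different orbits.

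Section \ref{returnmaps} passes to vector fields.

\begin{theoremB}
Let $X\in\mathfrak{X}^r(\T)$, $r\geq2$, be admissible, and let $p$ be non-trivially recurrent.

\noindent Then there is a transverse loop through $p$ on which the return map of $X$ or of $-X$ has dense image.
\end{theoremB}

The main simplification occurs here. To bound $\var\log P'$, Lloyd appeals to the local theory of resonant saddles (see \cite{MSMM}), which is the reason for his assumption $r\geq4$. We write $\log P'$ as the integral along orbits of a bounded $1$-form with integrable differential, and apply Stokes' theorem. The loop is then found without cells or Maier's theorem.

Section \ref{closing} deduces the main result.

\begin{theoremC}
Let $X\in\mathfrak{X}^r(\T)$, $r\geq2$, be admissible, and let $p$ be non-trivially recurrent.

\noindent Then there is a transverse loop $\Sigma$ through $p$ such that, for every twist family $(Y_a)$ along $\Sigma$, there are $a_n\downarrow0$ and $x_n\to p$ in $\Sigma$ with $x_n$ on a closed orbit of $Y_{a_n}$. In particular, $X$ is a $C^r$ limit of vector fields for which $p$ is periodic.
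\end{theoremC}

The term `twist family' needs a comment. The proof in \cite{L08} takes the perturbed return map to be the original one composed with a homeomorphism that depends monotonically on $a$; these are hypotheses of Lemma~3 there. Accordingly, our twists are supported in a flow collar of $\Sigma$ and are monotone in $a$. The definition printed in \cite{L08} mentions neither requirement, and under that literal reading the assertion about every family is false. The appendix gives a counterexample. It plays no part in the proofs of the theorems.

\section{Forward and backward wandering intervals}\label{wandering}

A map $f$ of $S^1=\mathbb{R}/\mathbb{Z}$ is \emph{order-preserving} if it has a non-decreasing lift $F$ with $F(x+1)=F(x)+1$. We recall Poincar\'e's theory, which does not require continuity. The function $F^n-\id$ has oscillation at most $1$; its supremum is subadditive in $n$ and its infimum is superadditive. Hence there is a \emph{rotation number} $\rho$ with
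\begin{equation}\label{rot}
|F^n(x)-x-n\rho|\leq 1\qquad(x\in\mathbb{R},\ n\geq0).
\end{equation}
The function $h(x)=\limsup_n\,(F^n(x)-n\rho)$ is non-decreasing and satisfies $h(x+1)=h(x)+1$ and $h\circ F=h+\rho$. If $\rho$ is irrational, then $h$ has dense image and so is continuous. We also write $h$ for the induced circle map. An arc on which $h$ is not constant contains the full preimage of an open arc. Therefore, for irrational $\rho$:
\begin{itemize}
\item[$(*)$] \emph{An arc on which $h$ is not constant is visited infinitely often by every forward orbit and every infinite backward orbit of $f$.}
\end{itemize}

A \emph{partial diffeomorphism} is the restriction $P$ of an order-preserving map to an open set $D$ on which it is $C^1$ with positive derivative. It is injective. A non-degenerate interval $I$ is \emph{forward wandering} if the iterates $P^k$, $k\geq0$, are defined on all of $I$ and the images $P^k(I)$ are pairwise disjoint. It is \emph{backward wandering} if the same holds for $P^{-1}$. For $\varphi:D\to\mathbb{R}$, let $\var_D\varphi$ be the supremum of $\sum_i|\varphi(x_i)-\varphi(x_{i-1})|$ over all lifts $x_0<\dots<x_n=x_0+1$ of points of $D$.

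\begin{thm}\label{thm:A}
Let $P:D\to S^1$ be a partial diffeomorphism of the circle with irrational rotation number and $\var_D\log P'<\infty$.

\noindent Then $P$ cannot have both a forward and a backward wandering interval.
\end{thm}

\begin{proof}
Put $\varphi=\log P'$ and $V=\var_D\varphi$. We first prove a form of the Denjoy--Koksma inequality \cite{Herman}. Take a reduced fraction $m/q$ with $|\rho-m/q|<1/q^2$, and points $x,y$ in the domain of $P^q$. The numbers $i\rho-im/q$, $0\leq i<q$, lie in an interval shorter than $1/q$. So the lifts of $x,\dots,P^{q-1}(x)$ can be listed as $(u_k)_{k\in\mathbb{Z}}$, with $u_{k+q}=u_k+1$ and
\[
\theta+k/q\leq h(u_k)<\theta+(k+1)/q
\]
for some $\theta$. Define $(v_k)$ and $\theta'$ in the same way from $y$, shifting the index so that $1/q\leq\theta'-\theta<2/q$. Since $h$ is monotone, $u_k<v_k<u_{k+3}$. The intervals $[u_k,u_{k+3}]$, $0\leq k<q$, go round the circle three times in all, so
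\[
\left|\log\frac{(P^q)'(y)}{(P^q)'(x)}\right|
\leq\sum_{k=0}^{q-1}|\varphi(v_k)-\varphi(u_k)|\leq3V.
\]

If $I$ is forward wandering and $J$ is backward wandering, the Mean Value Theorem for $P^q$ on $I$ and on $P^{-q}(J)$ now gives
\[
|P^q(I)|\,|P^{-q}(J)|\geq e^{-3V}|I|\,|J|.
\]
This holds for arbitrarily large $q$, but the left side tends to $0$ by disjointness.
\end{proof}

\begin{rem}
This contains \cite[Theorem 1]{L08}, where $f$ is $C^1$ off a finite set $E$ and $D=\{f'>0\}$. As $\log f'$ is bounded on $D$, each component of $S^1\setminus E$ lies in $D$ or is mapped to a point. Disjoint non-degenerate intervals $f^k(I)$, or $f^{-k}(I)$, eventually avoid $E$ and the one-sided limits of $f$ at $E$. From then on they are iterates under $P=f|_D$, or under $P^{-1}$.
\end{rem}

\section{Return maps of vector fields on the torus}\label{returnmaps}

From now on $X\in\mathfrak{X}^r(\T)$, $r\geq2$, is admissible, $\Phi^t$ is its flow, and $p$ is non-trivially recurrent. We use the classical fact that \emph{every invariant open set containing $p$ contains an embedded $C^r$ loop through $p$ transverse to $X$}; see \cite{Peixoto} or \cite[Chapter 4]{PdM}. One follows the orbit of $p$ to its first return to a short transversal, closes it up along the transversal, and tilts the orbit arc inside a thin flow box. After smoothing, the loop is moved by the flow to pass through $p$.

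Let $\Sigma$ be a transverse loop through $p$. We identify it with $S^1$ by the normalised flux of $X$. The first return map $P:D\to\Sigma$ is a diffeomorphism between open subsets of $\Sigma$. Let $\gamma_x$ be the orbit arc from $x\in D$ to $P(x)$.

The orbit of $p$ crosses $\Sigma$ repeatedly in the same direction, so $\Sigma$ does not separate. Cutting along it gives an annulus, whose universal cover is a strip. For lifts $x<y$ of points of $D$, the disjoint arcs $\gamma_x$ and $\gamma_y$ cut a rectangle $R_{xy}$ out of the strip. In particular $P$ has an increasing lift, and so it extends to an order-preserving map $f$. We keep the notation $F,\rho,h$ of Section \ref{wandering}.

\begin{lem}\label{lem:top}
The number $\rho$ is irrational, and $h$ is not constant on any neighbourhood of $p$. The sets $\Sigma\setminus D$ and $\Sigma\setminus P(D)$ have finitely many components, and $h$ is constant on each of them.
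\end{lem}

\begin{proof}
Suppose $\rho=m/q$. Some forward or backward orbit of $P^q$ accumulates on $p$, in a direction in which $p$ is recurrent. It lifts to an orbit of $F^q-m$, which is monotone, and bounded by \eqref{rot}. So it converges to $p$. By continuity $p$ is fixed by $P^q$ or $P^{-q}$, a contradiction. Thus $\rho$ is irrational. Every neighbourhood of $p$ contains some $P^n(p)$ with $n\neq0$, and $h(P^n(p))\neq h(p)$.

If $R_{xy}$ contains no singularity, then by the Poincar\'e--Bendixson theorem every orbit entering it crosses it, so $[x,y]$ projects into $D$. Separating components of $\Sigma\setminus D$ by points of $D$, we see that there are no more components than singularities. Each component misses an infinite half-orbit of $P$, so $h$ is constant on it by $(*)$. The same argument in reversed time applies to $\Sigma\setminus P(D)$.
\end{proof}

The next lemma is the only place where the divergence hypothesis enters. Its proof uses the $1$-form that measures infinitesimal holonomy in the construction of Godbillon and Vey \cite{GV}.

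\begin{lem}\label{lem:bv}
$\var_D\log P'<\infty$.
\end{lem}

\begin{proof}
The arcs $\gamma_x$ all avoid a fixed neighbourhood of the sinks and sources. Let $\chi$ be a smooth function equal to $1$ outside this neighbourhood and to $0$ near the sinks and sources. Away from the saddles, define the $C^1$ form
\[
\eta=\chi\,\dv X\,\frac{\langle X,\cdot\rangle}{|X|^2}.
\]
In the flux coordinate, Liouville's formula reads
\[
\log P'(x)=\int_{\gamma_x}\dv X\,dt=\int_{\gamma_x}\eta .
\]
At a small distance $s$ from a saddle we have $|X|\geq cs$ with $c>0$, and $\dv X=O(s)$. Hence $\eta=O(1)$ and $d\eta=O(1/s)$, so $d\eta$ is integrable on $\T$.

Apply Stokes' theorem to $R_{xy}$ with small discs about the saddles removed. As $\eta$ is bounded, the circles contribute nothing in the limit, and
\[
|\log P'(y)-\log P'(x)|\leq\int_{R_{xy}}|d\eta|+\int_{[x,y]}|\eta|+\int_{[F(x),F(y)]}|\eta|.
\]
The rectangles of a partition $x_0<\dots<x_n=x_0+1$ tile the annulus. Summing over them gives $\var_D\log P'\leq\int_{\T}|d\eta|+2\int_\Sigma|\eta|$.
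\end{proof}

\begin{thm}\label{thm:B}
Let $X\in\mathfrak{X}^r(\T)$, $r\geq2$, be admissible, and let $p$ be non-trivially recurrent.

\noindent Then there is a transverse loop through $p$ on which the return map of $X$ or of $-X$ has dense image.
\end{thm}

\begin{proof}
Start with any transverse loop $\Sigma$ through $p$. By Lemmas \ref{lem:top} and \ref{lem:bv}, Theorem \ref{thm:A} applies. Replacing $X$ by $-X$ if necessary, we may assume that $P$ has no forward wandering interval.

The set $B=h\bigl(\Sigma\setminus(D\cap P(D))\bigr)$ is finite. Choose $N\geq1$ such that $B+n\rho$ misses $B$ for all $n\geq N$. Let $E_n$ be the domain of $P^{-n}$, an open set. Suppose that $n\geq N$ and $E_n\setminus E_{n+1}$ contains a non-degenerate interval $I$. Then $P^{-n}(I)$ misses $P(D)$, so $h(I)$ is a single point of $B+n\rho$. The points $h(I)+k\rho$, $k\geq0$, are distinct and avoid $B$. Hence all the $P^k(I)$ are defined and disjoint, contrary to our assumption.

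Thus $E_{n+1}$ is dense in $E_n$ for $n\geq N$, and by Baire's theorem $E_\infty=\bigcap E_n$ is dense in $E_N$. The union of the flow lines through $E_N$ is open and invariant. It contains $p$, whose orbit crosses $\Sigma$ infinitely often. Take a transverse loop $\Sigma'$ through $p$ inside it. The flow lines through $E_\infty$ meet $\Sigma'$ in a dense set. By $(*)$ and Lemma \ref{lem:top} they accumulate on $p$ in backward time. So every point of this dense set lies in the image of the return map to $\Sigma'$.
\end{proof}

\begin{rem}
Lloyd's result on cells \cite[Theorem 2]{L08} also follows. In his terminology, a grey or forward black cell contains an arc of $\Sigma$ that returns for ever and misses the orbit of $p$. By $(*)$, $h$ is constant on this arc, which is therefore forward wandering. Likewise a grey or backward black cell gives a backward wandering interval. So there are no grey cells, and the two kinds of black cell do not coexist.
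\end{rem}

\section{Closing by twist perturbations}\label{closing}

A \emph{flow collar} of $\Sigma$ is an embedded annulus $A=\{\Phi^t(x):x\in\Sigma,\ t_-(x)\leq t\leq t_+(x)\}$, where $t_-<0<t_+$ are $C^1$ functions. We call $x$ the \emph{label} of the point $\Phi^t(x)\in A$. Let $U\subset A$ be a closed annular neighbourhood of $\Sigma$, and let $(Y_a)_{0\leq a\leq a_0}$ be a continuous path in $\mathfrak{X}^r(\T)$ with $Y_0=X$ such that, for $a>0$,
\begin{equation}\label{twist}
\operatorname{supp}(Y_a-X)=U,\qquad \det(X,Y_a)\neq0\ \text{ on }\operatorname{int}U.
\end{equation}

For small $a$ the orbits of $Y_a$ cross $A$. The change of label from entrance to exit is a homeomorphism $g_a$ of $\Sigma$, with a lift $G_a(x)$ continuous in $(a,x)$ and $G_0=\id$. The determinant in \eqref{twist} has constant sign. So, for a suitable orientation of $\Sigma$, labels never decrease along orbits in $A$, and $G_a>\id$ for $a>0$. We call $(Y_a)$ a \emph{twist family along $\Sigma$} if $G_a(x)$ is non-decreasing in $a$. The basic example is $Y_a=X+a\psi X^\perp$, with $\psi>0$ on $\operatorname{int}U$ and $\psi=0$ elsewhere.

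A \emph{plateau} of a continuous order-preserving map is a maximal non-degenerate closed arc on which the map is constant.

\begin{lem}\label{lem:per}
Let $f$ be a continuous order-preserving map with irrational rotation number $\rho$ and finitely many plateaus. Let $S\subset S^1$ be finite, and let $g_a$ come from a twist family. Then there are arbitrarily small $a>0$ for which $f_a=g_a\circ f$ has a periodic orbit avoiding $S$ and the plateaus.
\end{lem}

\begin{proof}
Put $F_a=G_a\circ F$. Fix a small $b>0$ and let $\delta=\min(G_b-\id)>0$. Choose integers $k$ and $n>0$ with $0<k-n\rho<1/n<\delta$. Some $y$ satisfies $F^n(y)>y+k-1/n$, since otherwise $n\rho\leq k-1/n$. Then $F_b^n(y)\geq F^n(y)+\delta>y+k$, so the rotation number of $F_b$ is at least $k/n>\rho$. Take $m/q$ strictly between the two rotation numbers, and put
\[
\Delta(a,x)=F_a^q(x)-x-m,\qquad\text{so that}\qquad \Delta(0,\cdot)<0<\Delta(b,\cdot).
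\]
Call $(a,x)\in(0,b)\times\mathbb{R}$ \emph{good} if $x,\dots,f_a^{q-1}(x)$ avoid the plateaus. This is an open condition. Since $F_a$ is onto, it holds exactly when $F_a^q$ takes the value $F_a^q(x)$ only at $x$.

\emph{Avoiding the plateaus.} Choose $a\in(0,b)$ with $\int_0^1\Delta(a,x)\,dx=0$. If $\Delta(a,\cdot)\equiv0$, every $(a,x)$ is a good zero of $\Delta$. Otherwise $\Delta(a,\cdot)$ takes both signs. Pick $x_0$ with $\Delta(a,x_0)<0$, and let $x=\inf\{y>x_0:\Delta(a,y)>0\}$. Then $F_a^q(y)$ is less than, equal to, or greater than $x+m$ according as $y<x$, $y=x$, or $y>x$. So again $(a,x)$ is a good zero.

\emph{Avoiding $S$.} If $(a,x)$ is a good zero and $\Delta(a',x)=0$, then $x$ has the same orbit under $F_a$ and $F_{a'}$. Indeed, one of these maps dominates the other, and a strict inequality between the two orbits would persist up to time $q$, because the $f_a$-orbit avoids the plateaus. Hence each point of $S$ lies on at most one of the orbits given by good zeros. It is therefore enough to find infinitely many such orbits.

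Fix a good zero $(a,x)$. The zeros of the monotone function $\Delta(\cdot,x)$ form a compact interval in $(0,b)$, and we have just seen that they are all good. So there is a rectangle $[a',a'']\times J$ of good pairs, with $J$ an open interval about $x$, such that $\Delta(a',\cdot)<0<\Delta(a'',\cdot)$ on $J$. By the Intermediate Value Theorem, every point of $J$ occurs in a good zero.
\end{proof}

\begin{thm}\label{thm:C}
Let $X\in\mathfrak{X}^r(\T)$, $r\geq2$, be admissible, and let $p$ be non-trivially recurrent.

\noindent Then there is a transverse loop $\Sigma$ through $p$ such that, for every twist family $(Y_a)$ along $\Sigma$, there are $a_n\downarrow0$ and $x_n\to p$ in $\Sigma$ with $x_n$ on a closed orbit of $Y_{a_n}$. In particular, $X$ is a $C^r$ limit of vector fields for which $p$ is periodic.
\end{thm}

\begin{proof}
Let $\Sigma$ be the loop of Theorem \ref{thm:B}. The statement is invariant under time reversal, so assume that $P(D)$ is dense. Then the monotone extension $f$ has no jumps. It is constant on each component of $\Sigma\setminus D$, since otherwise monotonicity would force a point of $D$ into that component. By Lemma \ref{lem:top}, $\Sigma\setminus D$ thus consists of the finitely many plateaus of $f$ and a finite set $S$.

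On points of the exit boundary of $A$ with label in $D$, the return map of $Y_a$ is $f_a=g_a\circ f$. So Lemma \ref{lem:per} gives closed orbits of $Y_{a_n}$ for some $a_n\downarrow0$.

Let $J$ be an open arc about $p$. Every orbit of $f$ enters $J$, by $(*)$ and Lemma \ref{lem:top}. By compactness, so does every orbit of $f_a$ for all small $a$. Hence our closed orbits leave $A$ at points whose labels tend to $p$. Labels change by at most $\max(G_{a_n}-\id)\to0$ across $A$, so these orbits cross $\Sigma$ at points $x_n\to p$.

Finally, as in \cite{Pugh,L08}, the translates $z\mapsto Y_{a_n}(z+x_n-p)$ converge to $X$ in $C^r$ and have closed orbits through $p$.
\end{proof}

\begin{rem}
Monotonicity in $a$ was used only to avoid $S$, and it is unnecessary if $X$ has no saddle connections. In that case, by Poincar\'e--Bendixson, the orbit of a point of $S$ would end at a saddle whose two unstable separatrices both reach $\Sigma$. This would make $f$ jump, so $S$ is empty. We do not decide whether monotonicity alone can be dropped when there are saddle connections.
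\end{rem}

\appendix
\section{Twists on arbitrary annuli}

The definition in \cite{L08} asks only for \eqref{twist}, with $U$ any annular neighbourhood of $\Sigma$ without singularities. We show that this is too little. As in \cite{Carroll}, the perturbation makes all recurrence drain into sinks.

\begin{prop}
Let $2\leq r<\infty$. There is a smooth admissible field $X$ of bounded type, with a non-trivially recurrent point $p$ on a transverse loop $\Sigma_0$, that has the following property. Every transverse loop $\Sigma$ has an annular neighbourhood $U$ without singularities, and a continuous path $(Y_a)$ in $\mathfrak{X}^r(\T)$ satisfying $Y_0=X$ and \eqref{twist}, such that no closed orbit of any $Y_a$ meets $\Sigma_0$.
\end{prop}

\begin{proof}
\emph{The field.} Let $\rho$ be the golden mean. The distance $\|n\rho\|$ from $n\rho$ to $\mathbb{Z}$ is at least $1/(3n)$, and any $n$ consecutive multiples of $\rho$ are $O(1/n)$-dense in $S^1$. Form a circle $\Sigma_0$ of length $1$ by blowing up each $j\rho$, $j\geq1$, to a closed arc $I_j$ of length $2^{-j}$. Let $h$ be the collapsing map and $d=h^{-1}(0)$. The map $f:\Sigma_0\setminus\{d\}\to\Sigma_0\setminus I_1$ of slope $1/2$ satisfies $h\circ f=h+\rho$; it is a contracted rotation \cite{LN}.

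This map is the return map of a Cherry field \cite{Cherry}. Indeed, on $\mathbb{C}/2\pi i\mathbb{Z}$ the area-preserving field $\dot z=\overline{1+e^z/(e^z-1)}$ has one saddle, and a source at $0$ that doubles the flux. Multiply it by a factor equal to $|z|^2$ near $0$ and to $1$ away from $0$, cut at $\operatorname{Re}z=\pm2$, and glue the ends by the appropriate rotation in normalised flux coordinates. The interior of $I_1$ lies in the basin of the source.

We shall choose $\epsilon>0$ small in terms of $r$, and then an integer $M$ large. Let $\Theta=\{(i+j\rho)/M:0\leq i,j<M\}\setminus\{0\}$, a subset of $S^1$ missing $\mathbb{Z}\rho$. Just downstream of each $b\in h^{-1}(\Theta)$ take a flow box. There the field has as Hamiltonian $H$ the coordinate $y$ of $\Sigma_0$. Add a bump to $H$ that creates a saddle at level $b$, with a homoclinic loop round a non-degenerate maximum. Inside the loop add a positive multiple of $\nabla H$, flat on the loop, so that the interior becomes the basin of a hyperbolic sink. This defines $X$. Its return map is still $f$, except at the points $b$, and orbits starting just left of $b$ run round the loop. Take any $p$ with $h(p)\notin(\Theta\cup\{0\})+\mathbb{Z}\rho$.

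\emph{Gates.} Given $\Sigma$, enlarge a collar by thin tongues to an annulus $U$ without singularities whose interior meets every homoclinic loop. In a flow box in $\operatorname{int}U$ on the loop of $b$, push the orbits inwards, using a flat-topped bump of height $\delta$ and width $w\gg\delta$. This perturbation has $C^r$ norm $O(\delta w^{-r})$, and the sink now captures the arc $(b-\delta,b)$. If we send captured points to $f(b)$, the return map becomes $f\circ k$. Here $k$ is non-decreasing, equals the identity off $[b-w,b]$, satisfies $0\leq k-\id\leq\delta$, and has Lipschitz constant $1+O(\delta/w)$.

A \emph{gate} is a pair $(t,u)$ with $t\in\mathbb{N}$, $0<u<1/(3t)$ and $t\rho+u\in\Theta$. To \emph{open} it is to push at $b=h^{-1}(t\rho+u)$ with $w=2^{-t/(r+1)}$ and $\delta\leq8\cdot2^{-t}$. It is \emph{fully open} if $\delta=8\cdot2^{-t}$. The norm of this perturbation tends to $0$ as $t\to\infty$. We have
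\begin{equation}\label{gate}
|h^{-1}[t\rho,t\rho+u]|\leq2\cdot2^{-t},\qquad |h[b-w,b]|=O(1/t),
\end{equation}
with a constant depending only on $r$. This is because $(t\rho,t\rho+u]$ contains no $j\rho$ with $0\leq j\leq t$, and $[b-w,b]$ contains no $I_j$ with $j<t/(r+1)$.

Say that $(t',u')$ \emph{precedes} $(t,u)$ if $t'<t\leq(1+\epsilon)t'$ and $u'<u$. Then $\|(t-t')\rho\|>u$, so their points $b',b$ are distinct. Let $t'$ be large, and let $Z$ be obtained by opening these two gates, at least one of them fully. We claim that no field sufficiently near $Z$ has a closed orbit meeting $\Sigma_0$.

\emph{Proof of the claim.} Let $f_Z$ be the extended return map, with both one-sided values allowed at $d$. Let $\ell_j=f_Z^j(d-)$, so that $\ell_1$ is the left end of $I_1$. We show by induction that
\begin{equation}\label{track}
\ell_j\in I_j\quad(1\leq j\leq t'),\qquad h(\ell_j)\in[j\rho,j\rho+u']\quad(t'<j\leq t).
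\end{equation}
If $\ell_j$ satisfies \eqref{track} and is pushed by the first gate, then $\|(j-t')\rho\|=O(1/t')$ by \eqref{gate}. For small $\epsilon$ this forces $j=t'$ or $|j-t'|>2\epsilon t'$. Likewise a push by the second gate forces $j=t$ or $|j-t|>2\epsilon t'$. So for $t'-5<j<t$ the only possible push is by the first gate at $j=t'$, and it cannot go past $b'$. The earlier pushes, each measured relative to the length of the current $I_j$, total at most $\sum_{j\leq t'-5}8\cdot2^{j-t'}\leq1/2$. This proves \eqref{track}. In particular $\ell_j\neq d$ for $1\leq j\leq t$. If $t_*,b_*$ belong to a fully open gate, then $\ell_{t_*}\in[b_*-2\cdot2^{-t_*},b_*)$.

Now let $(y_n)$ be any orbit of $f_Z$. Iterate the arc running rightwards from $y_0$ to $d$, discarding at each step the part that $d$ separates from $y_n$. After $n$ steps its length is at most $\Lambda^n$, where $\Lambda=\frac12+O(2^{-t'/2})$. Its right end runs through $\ell_1,\ell_2,\dots$, restarting from $d-$ after each cut. Once the arc is shorter than $\min_{1\leq j\leq t}\operatorname{dist}(\ell_j,d)$, no cut can stop the right end from reaching $\ell_{t_*}$. It does so at a time $n\geq t_*$, when the length is at most $\Lambda^{t_*}\leq2\cdot2^{-t_*}$. Then $y_n\in[b_*-4\cdot2^{-t_*},b_*)$. Thus every orbit of $f_Z$ enters an open captured arc.

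Suppose that fields converging to $Z$ had closed orbits meeting $\Sigma_0$. Their return maps are monotone and converge to $f_Z$ at each point that returns under $Z$. Moreover, compact parts of the basins of the sinks and of the source persist. So the sequences of crossings would subconverge to an orbit of $f_Z$ avoiding the open captured arcs. This proves the claim.

\emph{The path.} Let $\tau_n=(1+\epsilon/4)^n$. As the integer $t$ runs over $[\tau_n,\tau_{n+1})$ and $0\leq i,j<M$, the numbers
\[
\frac{i+j\rho}{M}-t\rho=\frac{i+(j-Mt)\rho}{M}
\]
are $O(1/(M^2\epsilon\tau_n))$-dense in $S^1$, because $j-Mt$ runs over consecutive integers. So if $M$ is large, then for all large $n$ there are gates
\[
\Gamma_n\in[\tau_n,\tau_{n+1})\times\Bigl(0,\frac1{8\tau_n}\Bigr),\qquad
\Gamma_n'\in[\tau_{n+2},\tau_{n+3})\times\Bigl(\frac1{8\tau_n},\frac1{4\tau_n}\Bigr).
\]
Both $\Gamma_n$ and $\Gamma_{n+1}$ precede $\Gamma_n'$. Run through $\Gamma_n,\Gamma_n',\Gamma_{n+1},\Gamma_{n+1}',\dots$ as $a\downarrow0$, opening each gate fully before shutting the previous one. This gives a path $Z_a\to X$, and the claim applies to each $Z_a$ with $a>0$. Put $Y_a=Z_a+e(a)\psi X^\perp$, with $\psi$ as in Section \ref{closing} and $X^\perp$ on the same side of $X$ as the pushes. If $e$ is continuous, vanishes at $0$, and is positive and small enough for $a>0$, then $(Y_a)$ has the required properties.
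\end{proof}

\end{document}
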